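# Growth of Quasifinite Highest Weight Modules over the Super $\mathcal W_{1+\infty}$ Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, up to a polynomial factor, the number of states at level $n$ in every irreducible quasifinite highest weight module over the super $\mathcal W_{1+\infty}$ algebra. The answer depends on two numbers $d$ and $r$, obtained from the highest weight by a rule on Young diagrams. If $d>0$, the entropy is an explicit combination of $n^{2/3}$ and $n^{1/3}$. If $d=0$, it obeys Cardy's law with effective central charge $3r$, and $r$ is an integer. The central charge is arbitrary, and the characteristic polynomials may have multiple roots.

## 1. Introduction

The density of states is a basic invariant of a representation in conformal field theory. For a chiral algebra with finitely many currents, the number of states at level $n$ typically follows Cardy's law $\exp(2\pi\sqrt{c_{\rm eff}\,n/6})$ [Ca]. The $\mathcal W_{1+\infty}$ algebra has infinitely many currents, and its generic vacuum module grows like the number of plane partitions, as $\exp(\mathrm{const}\cdot n^{2/3})$. Null vectors can reduce this growth, and one would like to know by how much.

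Kac and Radul classified the irreducible highest weight modules of $\mathcal W_{1+\infty}$ with finite dimensional levels [KR1]. Awata, Fukuma, Matsuo and Odake did the same for the superalgebra $\mathcal{SW}_{1+\infty}$ [AFMO]. They showed that the levels $L_n$ are finite dimensional when two combinations of the weight generating functions satisfy differential equations with constant coefficients. This criterion does not say how large the levels are.

Characters have since been found for several families. The bosonic case was studied in [FKRW, AFMO2, KR2]. In the super case, the free field modules of positive integral central charge were constructed in [CW1], and their characters were expressed by hook Schur functions in [CL]; see also [LZ]. The vacuum module at integral central charge was described in [CrL]. For $\mathfrak{gl}(m|n)$, all irreducible highest weight characters are given by Kazhdan–Lusztig theory [CLW, BLW]. Those formulae are alternating sums, which do not display the rate of growth. To our knowledge, no asymptotic formula has been given for a general quasifinite module.

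Here we obtain one. To each quasifinite highest weight we attach $d\in\mathbb Z_{\ge0}$ and $r\in\frac12\mathbb Z_{\ge0}$, and prove for every nontrivial module that
$$
\log\dim L_n=
\begin{cases}
\dfrac32\,\kappa\, n^{2/3}+\dfrac{\pi^2r}{2\kappa}\,n^{1/3}+O(\log n), & d>0,\quad \kappa=(7\zeta(3)d)^{1/3},\\[2mm]
\pi\sqrt{2rn}+O(\log n), & d=0 .
\end{cases}
$$
No other rate of growth occurs. When $d=0$ and the characteristic polynomials have simple roots, $r$ is the least number of $(B,C)$-systems that realize the module.

The closest earlier results concern other measures of size. The Robinson–Schensted algorithm computes Gelfand–Kirillov dimensions in finite rank [BX, J], and annihilators for $\mathfrak{sl}(\infty)$ [PP]. Our integers $M$ and $N$ below are analogous to the rank and Grassmann number of [PP], and the same hook shapes occur for plane partitions with a pit [BFM]. These results are not used in the proof. The reduction in sect. 4 adapts the twisting arguments of [CMW, CT] and the odd reflections of [ChW]. The new ingredients are the diagram rule and the matching growth estimates.

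In sect. 2 we encode a highest weight by sequences of polynomials. In sect. 3 we define $d$ and $r$ and state the theorem. Sect. 4 reduces the problem to integral weights, sect. 5 gives the meaning of the diagrams, and sect. 6 completes the proof. Sect. 7 treats the $(B,C)$-system and examples, and sect. 8 contains concluding remarks. The embedding into infinite matrices and a saddle point estimate are given in the Appendices.

## 2. Quasifinite Modules and Their Labels

**2.1.** Let $sw$ be the Lie superalgebra spanned by $z^nf(D)P_A$, where $D=z\,d/dz$ and $f$ is a polynomial. Here $P_0,P_1$ (even) and $P_+,P_-$ (odd) are the $2\times2$ matrix units at $(1,1),(2,2),(1,2),(2,1)$. The central extension $\mathcal{SW}_{1+\infty}$ is defined by
$$
[W(X),W(X')\}=W([X,X'\})+C\,\frac{e^{xn'}-e^{yn}}{e^{x+y}-1}\,\mathrm{str}\,P_AP_B
\tag{2.1}
$$
for $X=z^ne^{xD}P_A$ and $X'=z^{n'}e^{yD}P_B$, the last term being present only if $n+n'=0$.

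We use the principal gradation, in which $z^nf(D)P_{0,1}$ has degree $n$ and $z^nf(D)P_\pm$ has degree $n\pm\frac12$. Let
$$L(\lambda)=\bigoplus_{n\in\frac12\mathbb Z_{\ge0}}L_n$$
be the irreducible module generated by a vector $|\lambda\rangle$ which is killed by the elements of positive degree and satisfies $W(e^{xD}P_a)|\lambda\rangle=-\Delta_a(x)|\lambda\rangle$ for $a=0,1$. We call $n$ the level.

**2.2.** By [AFMO, sects. 5.3, 5.4 and Appendix B], $L(\lambda)$ is quasifinite if and only if
$$
\Delta_0+\Delta_1=\sum_\mu h^-_\mu(x)e^{\mu x},\qquad
C-e^x\Delta_0-\Delta_1=\sum_\mu h^+_\mu(x)e^{\mu x}
\tag{2.2}
$$
with polynomials $h^\pm_\mu$, almost all zero. We call them the *labels*. The characteristic polynomials $a^-(w)$ and $b^+(w)$ of [AFMO] are the products of $(w-\mu)^{\deg h_\mu+1}$ over the nonzero labels $h^-_\mu$ and $h^+_\mu$, respectively.

Choose a representative $s$ of each coset in $\mathbb C/\mathbb Z$ that carries a nonzero label. Define polynomials $a_i=a_i^{(s)}(x)$, $i\in\mathbb Z$, up to a common summand, by
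$$
a_{2k+1}-a_{2k}=h^-_{s-k},\qquad a_{2k+2}-a_{2k+1}=h^+_{s-k}.
\tag{2.3}
$$
They take fixed values $a_\pm$ for $\pm i\gg0$. Put $c_s=a_+-a_-$. Setting $x=0$ in (2.2) gives $\sum_sc_s(0)=C$.

**2.3.** Let $I$ be an ordered set of *sites* with signs $\sigma_i=\pm1$. Consider the superspace with basis $e_i$ $(i\in I)$, where $e_i$ is even exactly when $\sigma_i=1$. Let $\mathfrak g(I)$ be the Lie superalgebra of finite matrices on this space with entries in $\mathbb C[u]/(u^m)$, for a large $m$.

For a family $a$ of polynomials of degree less than $m$, let $\mathcal L(a)$ be the irreducible module generated by a vector $v$ with
$$
E_{ij}u^lv=0\quad(i<j),\qquad E_{ii}u^lv=\sigma_i\,\frac{d^la_i}{dx^l}(0)\,v .
$$
Adding the same polynomial to all $a_i$ only twists $\mathcal L(a)$ by a supertrace character. For an interval $J\subset I$, the weight spaces reached from $v$ by roots of $\mathfrak g(J)$ add up to $U(\mathfrak g(J))v\cong\mathcal L(a|_J)$.

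We normalize the character $\mathrm{ch}\,\mathcal L(a)$ so that $v$ contributes $1$ and $E_{ji}$ multiplies by $y_j/y_i$. For $I\subset\mathbb Z$ we take $\sigma_i=(-1)^i$, give $E_{ji}$ the level $(j-i)/2$, and write $\chi_a(q)$ for the specialization $y_i=q^{i/2}$. Minus the supertranspose, combined with $i\mapsto-i$, preserves levels and replaces $a_i$ by $-a_{-i}$. We call this the *mirror symmetry*.

**2.4. Proposition.** *The series $\chi(q)=\sum_n\dim L_n\,q^n$ equals $\prod_s\chi_{a^{(s)}}(q)$.*

This is the super form of the Kac–Radul embedding (cf. [KR1, CW1]). Appendix A gives a proof in our conventions.

## 3. The Growth Formula

**3.1.** The *depth* of a polynomial $b$ is $\delta(b)=0$ if $b$ is an integer constant, and $\delta(b)=\deg b+1$ otherwise. Note that $\delta(b+b')\le\max(\delta(b),\delta(b'))$.

A *diagram* is a proper subset $Y$ of $\mathbb Z_{>0}^2$, possibly infinite, that is closed under decreasing either coordinate. The cell $(i,j)$ lies in row $i$ and column $j$, and has *content* $j-i$. The *hook* $H(N,M)$ is the union of the first $N$ rows and the first $M$ columns. If $Y$ has $N$ infinite rows and $M$ infinite columns, then $Y\setminus H(N,M)$ is finite, and we put $\ell(Y)=N+M$.

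Let $\iota_+Y$ be obtained by inserting an infinite row on top of $Y$, and $\iota_-Y$ by inserting an infinite column on its left. These two operations commute. For a sign $\sigma$ and a polynomial $b$, define
$$
T_{\sigma,b}Y=
\begin{cases}
\iota_\sigma^{\,\delta(b)}Y,& b\notin\mathbb Z,\\
\iota_\sigma Y\cap H(N,M),& b\in\mathbb Z,
\end{cases}
\tag{3.1}
$$
where in the second line $(N+1,M+1)$ is the first cell of content $b$ outside $Y$. We always have $T_{\sigma,b}Y\supset Y$. Since $\iota_\eta$ changes the contents of the old cells by $-\eta$,
$$
T_{\sigma,b}\,\iota_\eta=\iota_\eta\,T_{\sigma,b+\eta}\qquad(b\in\mathbb Z).
\tag{3.2}
$$

**3.2.** Fix a coset $s$, and take $k_0$ such that $a_i=a_\pm$ for $\pm i>k_0$. We call $[-k_0,k_0]$ the *window*, and $I_\pm=\{i:\pm i>k_0\}$ the *tails*. Starting from the empty diagram, construct two diagrams:

- $Y_+$, by applying $T_{\sigma_k,\,a_k-a_+}$ for $k=k_0,k_0-1,\dots,-k_0$;
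- $Y_-$, by applying $T_{\sigma_k,\,a_--a_k}$ for $k=-k_0,-k_0+1,\dots,k_0$.

The mirror symmetry exchanges them. For large $k_0$, put
$$
d_s=\delta(c_s),\qquad 2r_s=\ell(Y_+)+\ell(Y_-)-(2k_0+1)d_s,\qquad d=\sum_sd_s,\qquad r=\sum_sr_s .
\tag{3.3}
$$

These numbers are well defined. Since $T_{\sigma,0}\emptyset=\emptyset$, increasing $k_0$ by one applies one more operation $T_{\sigma,-c_s}$ to each of $Y_\pm$.

If $c_s\notin\mathbb Z$, this leaves $r_s$ unchanged. Also $r_s\ge0$, since for each $k$ one of $a_k-a_+$ and $a_--a_k$ has depth at least $d_s$.

If $c_s\in\mathbb Z$, let $(N+1,M+1)$ be the first cell of content $-c_s$ outside $Y_+$. The further operations insert rows and columns alternately, and always intersect with the same hook $H=H(N,M)$. As $\iota_\sigma(Y\cap H)\cap H=\iota_\sigma Y\cap H$, we get
$$
Y_+=H(N,M),\qquad N-M=c_s,\qquad\text{for all large }k_0 .
\tag{3.4}
$$
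The same argument applies to $Y_-$. We shall see that in this case $\ell(Y_-)=\ell(Y_+)$, so $r_s=N+M$.

**3.3.** For a series $f=\sum f_nq^n$ with nonnegative coefficients, put $f[n]=\sum_{n'\le n}f_{n'}$. Write $f\preceq g$ if there is a constant $A$ with $f[n]\le A(n+2)^Ag[n+A]$ for all $n$. Write $f\approx g$ if $f\preceq g\preceq f$. These relations are compatible with products. Define
$$
g_k=\begin{cases}(1-q^{k/2})^{-1},&k\text{ even},\\ 1+q^{k/2},&k\text{ odd},\end{cases}
\qquad \Theta=\prod_{k\ge1}g_k,\qquad \Xi=\prod_{k\ge1}g_k^{\,k}.
$$

**Theorem.** *For every irreducible quasifinite highest weight module $L(\lambda)$,*
$$
\chi\approx\Xi^{\,d}\,\Theta^{2r}.
\tag{3.5}
$$
*Moreover, the following hold as $n\to\infty$ in $\frac12\mathbb Z$.*

(i) *If $d>0$ and $\kappa=(7\zeta(3)d)^{1/3}$, then*
$$\log\dim L_n=\frac32\kappa\,n^{2/3}+\frac{\pi^2r}{2\kappa}\,n^{1/3}+O(\log n).$$

(ii) *If $d=0$ and $L(\lambda)$ is nontrivial, then $r$ is a positive integer and*
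$$\log\dim L_n=\pi\sqrt{2rn}+O(\log n).$$

Thus Cardy's law holds for a nontrivial module exactly when every $c_s$ is an integer, and then $c_{\rm eff}=3r$.

## 4. Reduction to Integral Weights

**4.1.** Put $\delta_{ij}=\delta(a_i-a_j)$ and $g_{ij}=(1-\sigma_i\sigma_j\,y_j/y_i)^{-\sigma_i\sigma_j}$. The condition $\delta_{ij}=0$ divides the sites into *classes*. On each class $K$ define an integer valued weight $a^K$, up to a constant, by
$$
a^K_k-a^K_{k'}=a_k-a_{k'}+\sum_{k<j<k'}\sigma_j\delta_{kj}\qquad(k<k'\text{ in }K).
\tag{4.1}
$$

**Theorem.** *If $I$ is finite or $I=\mathbb Z$, then*
$$
\mathrm{ch}\,\mathcal L(a)=\prod_{i<j}g_{ij}^{\,\delta_{ij}}\ \prod_K\mathrm{ch}\,\mathcal L(a^K).
\tag{4.2}
$$

**4.2. Lemma.** *Let $I$ be finite, let $i$ immediately precede $j$, and let $\delta=\delta_{ij}>0$. Interchange $i$ and $j$ in the order, and put $a'_i=a_i+\sigma_j\delta$, $a'_j=a_j-\sigma_i\delta$, and $a'_k=a_k$ otherwise. Then*
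$$g_{ij}^{-\delta}\,\mathrm{ch}\,\mathcal L(a)=g_{ji}^{-\delta}\,\mathrm{ch}\,\mathcal L(a'),$$
*where $\mathcal L(a')$ is taken for the new order.*

*Proof.* Let $\mathfrak l$ be spanned by the diagonal elements, the $E_{ij}u^l$, and the $f_l=E_{ji}u^l$. It is the Levi part of a parabolic subalgebra common to both orders. This parabolic subalgebra grades our modules by a nonnegative *height*, with $\mathfrak l$ of height zero. Let $\mathcal A$ be the supersymmetric algebra on $f_0,\dots,f_{\delta-1}$.

First consider the simple $\mathfrak l$-module $L_{\mathfrak l}(b)$ with highest weight $b$ such that $\delta(b_i-b_j)=\delta$. After a twist by a character, it is a module for the algebra truncated at $u^\delta$. The corresponding Verma module is simple, for the following reasons.

- If $\sigma_i\ne\sigma_j$, it is the spin module of a nondegenerate Clifford algebra.
- If $\sigma_i=\sigma_j$ and $\delta=1$, it is a nonintegral $\mathfrak{gl}_2$ Verma module.
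- If $\sigma_i=\sigma_j$ and $\delta\ge2$, we use Wilson's theorem [Wi]: a Verma module over $\mathfrak{sl}_2\otimes\mathbb C[u]/(u^\delta)$ is simple if its weight does not vanish on the coroot times $u^{\delta-1}$.

So $L_{\mathfrak l}(b)$ is free of rank one over $\mathcal A$, is killed by $f_l$ for $l\ge\delta$, and has normalized character $g_{ij}^\delta$.

Each height component of $\mathcal L(a)$ is a quotient of $F\otimes L_{\mathfrak l}(a)$ with $F$ finite dimensional. The ideal $u\mathfrak l$ acts nilpotently on $F$, hence by zero on its composition factors. Therefore $F\otimes L_{\mathfrak l}(a)$ has a finite filtration by simple Verma modules $L_{\mathfrak l}(b)$, with all $b_k-a_k\in\mathbb Z$. It follows that $P=g_{ij}^{-\delta}\mathrm{ch}\,\mathcal L(a)$ is the generating function of the $\mathfrak l$-composition factors of $\mathcal L(a)$. Define $P'$ in the same way for $\mathcal L(a')$.

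If $\sigma_i\neq\sigma_j$, then $f_0\cdots f_{\delta-1}v$ is a highest weight vector of weight $a'$ for the new order. Thus $\mathcal L(a')=\mathcal L(a)$, and $P=P'$ follows from $g_{ij}=(y_j/y_i)g_{ji}$.

Let $\sigma_i=\sigma_j$. The $f_l$ commute and are ad-nilpotent, so the enveloping algebra can be localized at any subset of them [Ma, Lemma 4.2]. For a module $X$, put
$$
\Gamma X=X[f_0^{-1},\dots,f_{\delta-1}^{-1}]\Big/\sum_{l<\delta}X[f_{l'}^{-1}:\ l'<\delta,\ l'\ne l].
$$
As a vector space this is $\mathcal H\otimes_{\mathcal A}X$, where $\mathcal H$ has as a basis the monomials with all exponents negative. Hence $\Gamma$ is exact on $\mathcal A$-free modules and commutes with restriction to $\mathfrak l$.

Let $v_b$ be the highest weight vector of $L_{\mathfrak l}(b)$. The vector $f_0^{-1}\cdots f_{\delta-1}^{-1}v_b\in\Gamma L_{\mathfrak l}(b)$ is killed by every $f_l$, because $f_l$ either cancels a denominator or kills $v_b$. For $l>0$, the commutator of $E_{kk}u^l$ with $f_n^{-1}$ is a multiple of $f_{n+l}f_n^{-2}$, and it contributes zero for the same reason. So this vector is a highest weight vector for the new order, of the weight $b'$ obtained from $b$ as $a'$ is from $a$. The normalized character of $\Gamma L_{\mathfrak l}(b)$ is $g_{ji}^\delta$, so it is the simple module with this highest weight.

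Consequently $P$ also counts the $\mathfrak l$-composition factors of $\Gamma\mathcal L(a)$. The height zero part of $\Gamma\mathcal L(a)$ contains a highest weight vector of weight $a'$, so $\mathcal L(a')$ is a subquotient. This gives $P'\le P$ coefficientwise. Exchanging the two orders gives $P\le P'$. ∎

**4.3.** *Proof of Theorem 4.1.* Each coefficient of (4.2) involves only a finite interval of sites, so we may take $I$ finite. Put
$$\mathcal N=\mathrm{ch}\,\mathcal L(a)\prod_{i<j}g_{ij}^{-\delta_{ij}}.$$
In Lemma 4.2, the series $P$ and the factors for all other pairs have finitely many terms of each height. Hence the interchange leaves the formal series $\mathcal N$ unchanged. It also preserves the classes and the quantities $a_k+\sum_{j>k}\sigma_j\delta_{kj}$, and therefore the weights $a^K$.

By such interchanges we can reach an order in which the classes form intervals $K_1<\dots<K_p$, and also the order $K_p<\dots<K_1$. Take a monomial of $\mathcal N$, and let $n_t$ be its total degree in the $y_i$ with $i\in K_t$. The first order gives $n_1+\dots+n_t\le0$ for all $t$, and the second gives the opposite inequalities. So all $n_t$ vanish.

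In the first order, the part of $\mathrm{ch}\,\mathcal L(a)$ with all $n_t=0$ is $\prod_K\mathrm{ch}\,\mathcal L(a^K)$. The corresponding part of the other factor of $\mathcal N$ is $1$. ∎

## 5. The Meaning of the Diagrams

**5.1.** Let $J$ be a nonempty subset of the window. In this section $a$ is a complex valued weight on $J\cup I_+$ which vanishes on $I_+$, and we take $m=1$. Let $V_\pm$ and $V_J$ be the spans of the $e_i$ with $i\in I_\pm$ and $i\in J$. Let $\mathfrak u=V_+\otimes V_J^*$ be the span of the $E_{jk}$ with $j\in I_+$, $k\in J$. Let $Y$ be obtained from $\emptyset$ by applying $T_{\sigma_k,a_k}$ for $k\in J$ in decreasing order.

We write $S_\mu$ and $S_{\mu/\nu}$ for Schur functors, and use the following facts [BR, CW2]. Tensor powers of a superspace are completely reducible. The Cauchy formula $S(V\otimes V')=\bigoplus_\mu S_\mu(V)\otimes S_\mu(V')$ and the Littlewood–Richardson rule hold. Finally, $S_\mu(\mathbb C^{N|M})\ne0$ if and only if $\mu\subset H(N,M)$.

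The vector $v$ is $\mathfrak{gl}(V_+)$-invariant. So, with $\mathfrak n_J$ the lower triangular part of $\mathfrak g(J)$, the $\mathfrak{gl}(V_+)$-module $\mathcal L(a)$ is a quotient of
$$
S(\mathfrak u)\otimes U(\mathfrak n_J)=\bigoplus_\mu S_\mu(V_+)\otimes S_\mu(V_J^*)\otimes U(\mathfrak n_J).
\tag{5.1}
$$

**Theorem.** *The module $S_\mu(V_+)$ occurs in $\mathcal L(a)$ if and only if $\mu\subset Y$. In that case it already occurs in $U(\mathfrak u)v$.*

**5.2.** The first step is a Pieri rule with one forbidden diagonal. It follows from a standard computation with Jucys–Murphy elements (cf. [AS]).

**Lemma.** *Let a $\mathfrak{gl}(V'\oplus V_+)$-module contain a $\mathfrak{gl}(V_+)$-submodule $X_0\cong S_\nu(V_+)$ which is killed by $V'\otimes V_+^*$ and on which $\mathfrak{gl}(V')$ acts by $b\cdot\mathrm{str}$. If no cell of $\mu/\nu$ has content $b$, then $U(V_+\otimes V'^*)X_0$ contains $S_{\mu/\nu}(V'^*)\otimes S_\mu(V_+)$, twisted by $b\cdot\mathrm{str}$.*

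*Proof.* Put $p=|\nu|$ and $n=|\mu/\nu|$. The degree $n$ part of the parabolically induced module is $\mathcal M_n=S^n(V_+\otimes V'^*)\otimes X_0$. Its $S_\mu(V_+)$-isotypic component is $S_{\mu/\nu}(V'^*)\otimes S_\mu(V_+)$. It suffices to show that no nonzero vector of this component is killed by all products of $n$ elements of $V'\otimes V_+^*$.

Regard $X_0$ as a subspace of $V_+^{\otimes p}$. Take $t\in X_0$, $Z_j=w_j\otimes\varphi_j\in V_+\otimes V'^*$ and $Z^+=\xi\otimes\psi\in V'\otimes V_+^*$. Suppressing the signs prescribed by the Koszul rule,
$$
[Z^+,Z_j]=\psi(w_j)\,\xi\otimes\varphi_j-\varphi_j(\xi)\,w_j\otimes\psi .
$$
Commute these terms to the right in $Z^+Z_1\cdots Z_nt$. The result is
$$
\sum_{j=1}^n\varphi_j(\xi)\,\psi_j\big[(b-\Sigma_j)(t\otimes w_1\otimes\dots\otimes w_n)\big].
$$
Here $\Sigma_j$ is the sum of the transpositions of the position of $w_j$ with all other positions, and $\psi_j$ contracts that position with $\psi$. The remaining $\varphi$'s stay attached to their positions.

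Now identify $\mathcal M_n$ with the symmetric tensors in $X_0\otimes(V_+\otimes V'^*)^{\otimes n}$. The formula says that the raising operators act through $n(b-\Omega_{p+n})$, followed by contraction of the last factor. Here $\Omega_k=\sum_{l<k}(l\,k)$ acts on $V_+^{\otimes(p+n)}$. Iterating, products of $n$ raising operators act through
$$n!\prod_{j=1}^n(b-\Omega_{p+j}),$$
followed by contraction of the last $n$ factors.

The joint eigenvalues of the $\Omega_k$ are the contents of the successive cells of standard tableaux [OV]. So on the $S_\mu(V_+)$-isotypic component the product is the nonzero scalar $n!\prod_{\square\in\mu/\nu}(b-\mathrm{content}(\square))$. ∎

**5.3.** The second step uses oscillators. An *elementary weight* of sign $\eta=\pm1$ at the site $k$ has value $-\eta$ for $i<k$ and $0$ for $i>k$. Its value $\beta$ at $k$ is arbitrary if $\sigma_k=\eta$, and is $0$ or $-\eta$ otherwise.

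Take variables $z_i$, with $z_i$ even exactly when $\sigma_i=\eta$. Let $E_{ij}$ act as $z_i\partial_j$ on
$$
\mathbb C[\partial_i:i<k]\otimes O_k\otimes\mathbb C[z_j:j>k].
\tag{5.2}
$$
Here $O_k=z_k^{\sigma_k\beta}\mathbb C[z_k^{\pm1}]$ if $z_k$ is even, and $O_k=\mathbb C[z_k]$ otherwise. Then $1\otimes z_k^{\sigma_k\beta}\otimes1$ is a highest weight vector with the given elementary weight. For $k\in J$, the $\mathfrak{gl}(V_+)$-module (5.2) is a sum of symmetric powers of $V_+$ if $\eta=1$, and of exterior powers if $\eta=-1$.

**Lemma.** *Let $(N+1,M+1)\notin Y$, and extend $a$ to $I_-$ by the value $M-N$. Then $a$ is a sum of $N$ elementary weights of sign $+$ and $M$ of sign $-$, located at sites of $J$.*

*Proof.* We prove the statement at each stage of the construction of $Y$, for the weight that equals $a$ on $I_+$ and on the sites already used, and equals $M-N$ on the others. Before the first step, take all elementary weights at the last site of $J$, with $\beta=-\eta$.

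Consider the step at $k$, which starts from a diagram $Y'$. Let $(N+1,M+1)\notin T_{\sigma_k,a_k}Y'$. There are two cases.

Suppose $(N+1,M+1)\notin\iota_{\sigma_k}Y'$, say with $\sigma_k=1$. Then $N\ge1$ and $(N,M+1)\notin Y'$. Take the decomposition for $(N-1,M)$, and add an elementary weight of sign $+$ at $k$, with $\beta$ chosen to give the value $a_k$. The case $\sigma_k=-1$ is the same with $M$ in place of $N$.

Otherwise $a_k\in\mathbb Z$, $N\ge N_0$ and $M\ge M_0$, where $(N_0+1,M_0+1)$ is the first cell of content $a_k$ outside $Y'$. The decomposition for $(N_0,M_0)$ already has the value $M_0-N_0=a_k$ at $k$. Add $N-N_0$ and $M-M_0$ elementary weights of the two signs at $k$, all with $\beta=0$. ∎

**5.4.** *Proof of Theorem 5.1.* Suppose $\mu\not\subset Y$, and choose $(N+1,M+1)\in\mu\setminus Y$. By Lemma 5.3, $\mathcal L(a)$ is a subquotient of a tensor product of $N+M$ modules (5.2). By Pieri's rule, every $\mathfrak{gl}(V_+)$-constituent of this product has its partition inside $H(N,M)$. So $\mu$ does not occur.

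For the converse we again follow the construction of $Y$. At the start, $\mathbb Cv$ is a copy of $S_\emptyset(V_+)$. Let $\mu\subset T_{\sigma_k,a_k}Y'$, and put $\nu=\mu\cap Y'$. By induction there is a copy $X_0$ of $S_\nu(V_+)$, obtained from $v$ by the operators $E_{jk'}\in\mathfrak u$ with $k'>k$. It satisfies the hypotheses of Lemma 5.2 with $V'=\mathbb Ce_k$ and $b=a_k$.

Since $\mu\subset\iota_{\sigma_k}Y'$, the shape $\mu/\nu$ has at most one cell in each column if $\sigma_k=1$, and in each row if $\sigma_k=-1$. Hence $S_{\mu/\nu}(V'^*)\ne0$. By (3.1), all cells of $\mu$ of content $a_k$ lie in $Y'$. Lemma 5.2 now supplies a copy of $S_\mu(V_+)$. ∎

## 6. Proof of the Growth Formula

**6.1.** Consider a free supercommutative algebra with generators of positive degree. Suppose that, apart from finitely many, they form a sequence of alternating parity with degrees increasing by $\frac12$. Then its character is $\approx\Theta$. Indeed, adding finitely many generators does not change the $\approx$-class, and lowering degrees can only increase the partial sums. Shifting all degrees up or down, and discarding finitely many generators, therefore bounds the character by $\Theta$ on both sides.

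Give $e_j\in V_+$ the degree $(j+\gamma)/2$, where $\gamma\in\{-k_0,0,k_0\}$. Let $s_\mu$ and $s_{\mu/\nu}$ denote the graded characters of $S_\mu(V_+)$ and $S_{\mu/\nu}(V_+)$. By the Cauchy formula, the character of $S(V_+\otimes\mathbb C^{N|M})$ is
$$
F=\sum_{\mu\subset H(N,M)}\dim S_\mu(\mathbb C^{N|M})\,s_\mu\ \approx\ \Theta^{N+M}.
\tag{6.1}
$$
Only partitions with $|\mu|\le2n$ contribute to $F[n]$. The sum of their dimensions is at most $\dim S^{\le2n}(\mathbb C^{N|M}\otimes\mathbb C^{N|M})$, which is polynomially bounded. So for each $n$ there is a partition $\mu\subset H(N,M)$ with
$$
s_\mu[n]\ge F[n]/\mathrm{poly}(n).
\tag{6.2}
$$
Here and below, $\mathrm{poly}(n)$ denotes a polynomial independent of $\mu$.

**6.2. Theorem.** *Let $J$, $a$ and $Y$ be as in sect. 5.1.*

(i) *On $J\cup I_+$ we have $\chi_a\approx\Theta^{\ell(Y)}$.*

(ii) *Suppose $Y=H(N,M)$, and extend $a$ to $I_-\cup J\cup I_+$ by the value $M-N$. Then $\chi_a\approx\Theta^{2(N+M)}$.*

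*Proof.* (i) Let $Y$ have $N$ infinite rows and $M$ infinite columns, and put $H=H(N,M)$.

Take $\gamma=k_0$ and choose $\mu$ as in (6.2). By Theorem 5.1, $U(\mathfrak u)v$ contains a copy of $S_\mu(V_+)$, which we may take inside a joint eigenspace of the $E_{kk}$, $k\in J$. The level of $E_{jk}$ is at most $(j+k_0)/2$. Hence $\chi_a[n]\ge s_\mu[n]$, and $\chi_a\succeq F$.

Next take $\gamma=-k_0$. The level of $E_{jk}$ is at least $(j-k_0)/2$, and only partitions $\mu\subset Y$ survive in the quotient of (5.1). The last two factors of (5.1) grow polynomially, so
$$\chi_a[n]\le\mathrm{poly}(n)\sum_{\mu\subset Y}s_\mu[n].$$
Pieri's rule gives $s_\mu\le s_{\mu\cap H}\,s_{(1)}^{|\mu\setminus H|}$ coefficientwise. There are finitely many possibilities for $\mu\setminus H$, and $s_{(1)}$ grows polynomially. Thus $\chi_a\preceq F$.

(ii) In the submodule of (5.2) generated by the highest weight vector, the exponent of $z_k$ is determined by the other exponents. Each $\partial_i$ or $z_i$ with $i\neq k$ then carries the level $|i-k|/2$. By sect. 6.1, this submodule has character $\preceq\Theta^2$. Lemma 5.3 gives $\chi_a\preceq\Theta^{2(N+M)}$.

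For the lower bound take $\gamma=0$, and choose $\mu$ as in (6.2). Let $\nu$ be the intersection of $\mu$ with the rectangle of $N$ rows and $M$ columns. For each of the finitely many possible $\nu$, fix a copy $X_0\subset U(\mathfrak u)v$ of $S_\nu(V_+)$ inside a joint eigenspace of the $E_{kk}$, $k\in J$.

All cells of $H(N,M)$ of content $M-N$ lie in the rectangle. So Lemma 5.2 applies with $V'=V_-$ and $b=M-N$, and $\mathcal L(a)$ contains $S_{\mu/\nu}(V_-^*)\otimes S_\mu(V_+)$.

Give $e_{-j}^*$ the degree $j/2$, so that $V_-^*\cong V_+$ as graded superspaces. On this tensor product the level differs from the degree by a constant depending only on $X_0$. The Littlewood–Richardson rule gives $s_\mu\le s_\nu s_{\mu/\nu}$, and $s_\nu$ grows polynomially. Therefore, for a constant $A$,
$$
\chi_a[2n+A]\ \ge\ s_{\mu/\nu}[n]\,s_\mu[n]\ \ge\ F[n]^2/\mathrm{poly}(n).
$$
By (B.2), $2\log\Theta^{N+M}[n]=\log\Theta^{2(N+M)}[2n]+O(\log n)$. Hence $\chi_a\succeq\Theta^{2(N+M)}$. ∎

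**6.3.** We now prove (3.5). By Proposition 2.4 it is enough to treat one coset. Let $a=a^{(s)}$, take $k_0$ large, and put $w=2k_0+1$ and
$$\rho_\pm=\sum_{|i|\le k_0}\delta(a_i-a_\pm).$$

Under $y_i=q^{i/2}$, the factor $g_{ij}$ becomes $g_{j-i}$. For $k\ge w$, there are $k-w$ pairs $(i,i+k)$ joining the two tails, and each window site is paired once with each tail. Pairs within one tail have depth zero. So the exponent of $g_k$ in (4.2) is $d_s(k-w)+\rho_++\rho_-$, and
$$
\prod_{i<j}g_{ij}^{\,\delta_{ij}}\approx\Xi^{\,d_s}\,\Theta^{\rho_++\rho_--wd_s}.
\tag{6.3}
$$
The exponent of $\Theta$ is nonnegative, by the inequality for depths.

Let $K_\pm$ be the class containing $I_\pm$. All other classes are finite, and their characters are $\approx1$ by the Poincaré–Birkhoff–Witt theorem.

Normalize $a^{K_+}$ to vanish on $I_+$. By (4.1), for $k\in K_+$ in the window,
$$a^{K_+}_k=a_k-a_++\sum_{k<j\le k_0}\sigma_j\,\delta(a_j-a_+).$$
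Let $Y^{K_+}$ be the diagram of this weight as in sect. 5.1, and define $Y^{K_-}$ by mirror symmetry. In the construction of $Y_+$, the sites outside $K_+$ only insert rows and columns, $\rho_+$ in all. By (3.2) we may postpone these insertions to the end, which replaces $a_k-a_+$ by $a_k^{K_+}$. The same holds for $Y_-$. Hence
$$
\ell(Y_\pm)=\rho_\pm+\ell(Y^{K_\pm}).
\tag{6.4}
$$

If $c_s\notin\mathbb Z$, then $K_+\ne K_-$. Theorem 6.2(i) and its mirror image give the factors $\Theta^{\ell(Y^{K_\pm})}$. Combining them with (4.2), (6.3) and (6.4), we get $\chi_a\approx\Xi^{d_s}\Theta^{2r_s}$.

If $c_s\in\mathbb Z$, then $K_+=K_-$ and $\rho_+=\rho_-$. The argument for (3.4) shows that $a^{K_+}$ satisfies the hypotheses of Theorem 6.2(ii) for large $k_0$. Thus $\chi_a\approx\Theta^{2\ell(Y_+)}$. By mirror symmetry, $\chi_a\approx\Theta^{2\ell(Y_-)}$ as well. So (B.2) gives $\ell(Y_+)=\ell(Y_-)=r_s$, which is an integer. This proves (3.5).

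If $d=r=0$, then all $Y_+$ are empty. Since $T_{\sigma,b}\emptyset=\emptyset$ only for $b=0$, all labels vanish and $L(\lambda)$ is trivial.

**6.4.** It remains to pass from partial sums to single levels. Put $\widetilde D=D+\frac12P_0$ and
$$
Q=W(P_-)+W(z^{-1}P_+),\qquad B=W\big(z\widetilde D(\widetilde D+1)\big).
$$
The operator $Q$ raises the level by $\frac12$, and $Q^2=W(z^{-1}(P_0+P_1))$. The operator $W(\widetilde D)$ acts on $L_n$ as a constant minus $n$. By (2.1), $[B,Q^2]$ is $-2W(\widetilde D)$ plus a constant, so it acts on $L_n$ as $2n+\theta$ for some $\theta\in\mathbb C$.

Suppose $0\ne\xi\in L_n$ and $Q^2\xi=0$. Let $k\le n+1$ be minimal with $B^k\xi=0$. Then
$$0=Q^2B^k\xi=-k(2n-k+1+\theta)B^{k-1}\xi,$$
which is impossible for $n>|\theta|$. So $Q$ is injective on $L_n$ for large $n$, and $\dim L_n$ is eventually nondecreasing. Consequently
$$\dim L_n\le\chi[n]\le\mathrm{const}+(2n+1)\dim L_n .$$
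Statements (i) and (ii) of Theorem 3.3 now follow from (3.5) and (B.2). ∎

## 7. The $(B,C)$-System and Examples

**7.1.** On $I=\mathbb Z$, the oscillators of sect. 5.3 are the modes of one $(B,C)$-system, that is, of a $\beta\gamma$ pair and a $bc$ pair [AFMO, sect. 7]. One bosonic mode is allowed to act on $z^\alpha\mathbb C[z^{\pm1}]$. By (2.3), an elementary weight has at most two nonzero labels. They are constants, and satisfy
$$
h^-_\mu+h^+_{\mu+1}=1\quad(C=1)\qquad\text{or}\qquad h^-_\mu+h^+_\mu=-1\quad(C=-1).
$$
We call the corresponding irreducible modules *elementary*.

**Corollary.** *Suppose $d=0$ and $a^-(w)$, $b^+(w)$ have simple roots. Then $r$ is the least number of elementary modules whose tensor product has $L(\lambda)$ as a subquotient.*

*Proof.* The labels are constants, and labels add under tensor products. By (3.4) and Lemma 5.3, $r$ elementary modules suffice. A subquotient of a product of $r'$ of them has character $\preceq\Theta^{2r'}$. So $r'\ge r$ by Theorem 3.3. ∎

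**7.2.** Suppose there is a single nonzero label $c$. If $c\notin\mathbb Z$, then (4.2) gives $\chi=\Xi^{\delta(c)}$ exactly, and $r=0$. If $c\in\mathbb Z$, the first cell of content $-c$ gives $r=|c|$. For $c>0$, the value $c_{\rm eff}=3c$ matches the $2c$ even and $2c$ odd generators found in [CrL].

More generally, let $d=1$ and let $p$ consecutive sites between the tails have constant values, each forming a class by itself. Then $r=p/2$. Tensoring with single-label modules in other cosets shows that every pair $(d,r)\in\mathbb Z_{>0}\times\frac12\mathbb Z_{\ge0}$ occurs.

**7.3.** Let $C\in\mathbb Z$, and let the only labels be $h^-_0=h$ and $h^+_1=C-h$. Then $a_+=0$, $a_0=-h$ and $a_-=-C$. By sect. 3.2, $r=N+M$, where $(N+1,M+1)$ is the first cell of content $-C$ outside $T_{+,-h}\emptyset$.

This diagram consists of $\delta(h)$ infinite rows if $h\notin\mathbb Z$. It is one infinite row if $h$ is a positive integer, and one row of length $-h$ if $h$ is a nonpositive integer. Therefore
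$$
r=\begin{cases}
\delta(h)+|C-\delta(h)|,& h\notin\mathbb Z,\\
|C|,& h\in\mathbb Z,\ \text{and } C\ge1\text{ or }C\le h\le0,\\
|C|+2,&\text{otherwise.}
\end{cases}
$$
For $C=-2$, the values $h=-1$ and $h=-3$ give the same $a^-(w)$ and $b^+(w)$, but $c_{\rm eff}=6$ and $c_{\rm eff}=12$. So the growth is not determined by the central charge and these polynomials.

## 8. Conclusion and Discussion

We have strengthened the finiteness criterion of [AFMO] to a formula for $\dim L_n$, valid up to a polynomial factor for all quasifinite highest weights. The sums of the labels over the cosets of $\mathbb Z$ decide between growth of plane partition type and Cardy growth. The diagram rule then gives the subleading term in the first case and the effective central charge in the second. In the Cardy case, (3.4) also shows that $r\ge|C|$ and $r\equiv C\pmod2$.

The method does not determine the power of $n$ in front of the exponential. We have also not treated the bosonic algebra, or the algebras built on larger supermatrices. For those, the counting in sect. 6 would have to be redone, since rows and columns no longer contribute equally.

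## Appendix A. Embedding into Infinite Matrices

**A.1.** For each $s$, let $sw$ act on the $\mathbb C[u]/(u^m)$-span of
$$e_{2k}=z^{s-k+u}\varepsilon_0,\qquad e_{2k+1}=z^{s-k+u}\varepsilon_1,$$
where $\varepsilon_0,\varepsilon_1$ is the basis of $\mathbb C^{1|1}$. An element $X$ of degree $\alpha$ becomes a matrix $\phi_s(X)=\sum_if_i(u)E_{i,i+2\alpha}$.

Let $\pi(X)$ be the action of $\sum_s\phi_s(X)$ on $\mathcal L=\bigotimes_s\mathcal L(a^{(s)})$, where from each diagonal term we subtract its eigenvalue on the highest weight vector $v$. Only finitely many terms act nontrivially on $v$, because $a^{(s)}$ is constant on each tail. The same then holds on every vector, since a fixed matrix unit commutes with almost all the terms.

The operator $\omega(X,X')=[\pi(X),\pi(X')\}-\pi([X,X'\})$ supercommutes with all matrix units. So it is a scalar, and $\omega$ is a 2-cocycle of degree zero.

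**A.2.** Let $\lambda(X)$ be the eigenvalue of $W(X)$ on $|\lambda\rangle$ in degree zero, and $0$ in other degrees. The generators $W(X)-\lambda(X)$ define another 2-cocycle $\omega'$ of degree zero. Both cocycles vanish on pairs of elements of degree zero.

In degrees $(\frac12,-\frac12)$, evaluating on $v$ and using (2.3) gives
$$
\omega(e^{xD}P_+,e^{yD}P_-)=-\sum_\mu h^-_\mu(x+y)e^{\mu(x+y)},
$$
$$
\omega(ze^{x(D+1)}P_-,z^{-1}e^{yD}P_+)=\sum_\mu h^+_\mu(x+y)e^{\mu(x+y)} .
$$
By (2.1) and (2.2), these are also the values of $\omega'$. The remaining pairings in these degrees vanish for both cocycles.

The elements of degree $\frac12$ generate all positive degrees [AFMO, Lemma B.3]. So the cocycle identity and induction on the degree give $\omega=\omega'$. Hence $W(X)\mapsto\pi(X)+\lambda(X)$ makes $\mathcal L$ a graded $\mathcal{SW}_{1+\infty}$-module, in which $v$ is a highest weight vector of weight $\lambda$.

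**A.3.** The entries of the matrices $\phi_s(z^nf(D)P_A)$ are the Taylor polynomials of $f$ at pairwise distinct points $s-k$. On a given vector only finitely many entries matter. By Hermite interpolation, the action of any off-diagonal $E_{ij}u^l$ on that vector is reproduced by some $\pi(X)$. These matrix units carry every nonzero vector to a nonzero multiple of $v$, and generate $\mathcal L$ from $v$. Therefore $\mathcal L\cong L(\lambda)$, which proves Proposition 2.4. ∎

## Appendix B. Asymptotics of the Products

**B.1.** Let $G=\Xi^d\Theta^b$ with nonnegative integers $d,b$, not both zero, and put $f(t)=\log G(e^{-t})$. The Mellin transform of $f$ is
$$
\Gamma(s)\zeta(s+1)\Big[2d\,\zeta(s-1)+b\,\zeta(s)+(1-2^{-s})\big(2d\,\zeta(s-1,\tfrac12)+b\,\zeta(s,\tfrac12)\big)\Big].
$$
In the half-plane $\mathrm{Re}\,s>-1$, it has at most simple poles at $s=2,1$ and at most a double pole at $s=0$. Shifting the contour gives
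$$
f(t)=\frac{7\zeta(3)d}{2t^2}+\frac{\pi^2b}{4t}+O(\log t^{-1})\qquad(t\to0).
\tag{B.1}
$$

**B.2.** Clearly $G[n]\le e^{nt+f(t)}$ for all $t>0$. For a lower bound, let $X$ be the random variable with $\mathrm{Prob}(X=n')=G_{n'}e^{-n't-f(t)}$. Choose $t$ so that its mean is $n$. This $t$ minimizes $nt+f(t)$.

The variable $X$ is a sum of independent variables. For each $k$ there are $dk+b$ of them, each equal to $k/2$ times a geometric or Bernoulli variable. Put $p=2$ if $d>0$, and $p=1$ otherwise. Comparison with integrals shows that $n\asymp t^{-p-1}$, that the variance is $\tau^2\asymp t^{-p-2}$, and that the sum of the third absolute central moments is $O(t^{-p-3})$.

By the Berry–Esseen theorem [Fe, XVI.5], the distribution function of $X$ differs from the Gaussian one by $O(1/t\tau)$. For fixed $A$, the Gaussian measure of $[n-A/t,n]$ is asymptotic to $A/(\sqrt{2\pi}\,t\tau)$. So for a sufficiently large fixed $A$, this interval has probability at least $1/t\tau$. It follows that $G[n]\ge e^{nt+f(t)-A}/t\tau$.

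Thus $\log G[n]=\min_t\,(nt+f(t))+O(\log n)$. Inserting (B.1), with $\kappa=(7\zeta(3)d)^{1/3}$, we obtain
$$
\log G[n]=
\begin{cases}
\dfrac32\kappa\,n^{2/3}+\dfrac{\pi^2b}{4\kappa}\,n^{1/3}+O(\log n),& d>0,\\[2mm]
\pi\sqrt{bn}+O(\log n),& d=0 .
\end{cases}
\tag{B.2}
$$
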